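\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{Absolute continuity and $\alpha$-numbers for general measures on $\mathbb{R}^{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ch}{\mathbf{ch}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
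\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Split a Radon measure $\mu$ on $\R^{d}$ into its absolutely continuous part $\mu_{a}$ and its singular part $\mu_{s}$ with respect to a Radon measure $\nu$. For $d = 1$ and $\nu$ doubling, Orponen proved that a square function built from the Wasserstein distances between blow-ups of $\mu$ and $\nu$ is finite $\mu_{a}$ almost everywhere and infinite $\mu_{s}$ almost everywhere. We prove the first assertion for all pairs of measures in all dimensions, which answers a question of his, and the second whenever $\nu$ is doubling on its support. For general $\nu$ the second assertion fails. We show that both assertions hold for arbitrary $\mu$ and $\nu$ if one uses a quadratic variant of the $\alpha$-numbers and integrates over all balls containing the point. Neither change can be omitted. Finally, a Dini condition on the $q^{\mathrm{th}}$ power of the $W_{p}$-distance between centred blow-ups forces absolute continuity for all pairs of measures if and only if $q \leq 2$ and $q < p$.
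\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Wasserstein distances and $\alpha$-numbers}
Throughout, $\mu$ and $\nu$ are Radon measures on $\R^{d}$, and $\mu = \mu_{a} + \mu_{s}$ with $\mu_{a} \ll \nu$ and $\mu_{s} \perp \nu$. We write $\mu(\psi) := \int \psi \, d\mu$. Balls are open, and $\calD$ is the family of half-open dyadic subcubes of $[0,1)^{d}$. Some of the results involve a doubling condition. We call $\nu$ \emph{doubling on its support} if
\[ \nu(B(x,2r)) \leq D\nu(B(x,r)), \qquad x \in \spt \nu, \ r > 0, \]
and \emph{dyadically doubling} if $0 < \nu(Q) \leq D\nu(Q')$ for all $Q \in \calD$ and all $Q' \in \ch(Q)$, the set of children of $Q$.

If $B$ is a ball or a dyadic cube, $r_{B}$ is its radius or side-length, and $T_{B}$ is the map $x \mapsto (x - x_{B})/r_{B}$ taking $B$ onto $B(0,1)$ or $[0,1)^{d}$. The \emph{blow-up} of $\mu$ in $B$ is the probability measure $\mu_{B} := T_{B\sharp}(\mu|_{B})/\mu(B)$. The next definition follows \cite{ADT,ADT2,O}, and goes back to Tolsa \cite{To09}.

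\begin{definition}[$\alpha$-numbers]
A \emph{test function} is a $1$-Lipschitz function $\psi \colon \R^{d} \to \R$ vanishing outside $T_{B}(B)$. With suprema over test functions, and $\varphi(x) := (1 - |x|)_{+}$, set
\[ \alpha(B) := \sup_{\psi} |\mu_{B}(\psi) - \nu_{B}(\psi)|, \qquad \alpha_{s}(B) := \sup_{\psi} \left| \frac{\mu_{B}(\psi)}{\mu_{B}(\varphi)} - \frac{\nu_{B}(\psi)}{\nu_{B}(\varphi)} \right|. \]
The \emph{smooth} numbers $\alpha_{s}$ are only used for balls. For $1 \leq p < \infty$, let
\[ \alpha_{p}(B) := W_{p}(\mu_{B},\nu_{B}) = \inf \, (\E|Y - Z|^{p})^{1/p}, \]
where the infimum runs over random variables $Y,Z$ with laws $\mu_{B},\nu_{B}$.
\end{definition}

For general measures, the right quantity turns out to lie between $\alpha_{1}$ and $\alpha_{2}$.

\begin{definition}[$\gamma$-numbers]
For $1 \leq p < \infty$, set
\[ \gamma_{p}(B) := \sup \left\{ \left| \|\psi\|_{L^{p}(\mu_{B})} - \|\psi\|_{L^{p}(\nu_{B})} \right| : \psi \colon \R^{d} \to \R \text{ is $1$-Lipschitz} \right\}, \]
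and write $\gamma := \gamma_{2}$.
\end{definition}

If $\mu(B)\nu(B) = 0$, all these numbers are defined to be $1$. They are bounded Borel functions of $B$, and
\begin{equation}\label{chain} \alpha \leq \alpha_{1} = \gamma_{1} \leq \gamma_{p} \leq \alpha_{p}. \end{equation}
Here the equality is Kantorovich duality, the bound $\gamma_{1} \leq \gamma_{p}$ follows by testing with $\psi + c$ and letting $c \to \infty$, and the last bound is Minkowski's inequality. Since $|\psi| \leq \varphi$ for test functions, one also has
\begin{equation}\label{smoothRough} \alpha_{s}(B) \leq \frac{2\alpha(B)}{\max\{\mu_{B}(\varphi),\nu_{B}(\varphi)\}} \end{equation}
when $\mu(B)\nu(B) > 0$; see \cite[Section 5]{O}.

\subsection{Main results}
We start with what is known. Azzam, David and Toro \cite{ADT} derived rectifiability of doubling measures from a Dini condition on $\alpha$-numbers, and asked if the squares of these numbers would do. Orponen \cite{O} settled this on the real line, and did so for two measures. He showed that if $\nu$ is doubling with $\spt \nu = \R$, then $\int_{0}^{1} \alpha_{s}^{2}(B(x,r)) \, dr/r$ converges for $\mu_{a}$ almost every $x$ and diverges for $\mu_{s}$ almost every $x$. He also proved a dyadic version, for $\mu$ without atoms at dyadic points, and asked in \cite[Question 1]{O} whether the convergence persists with $\alpha$ in place of $\alpha_{s}$.

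The later work known to us compares $\mu$ with flat measures rather than with a given $\nu$. Azzam, Tolsa and Toro \cite{ATT} proved that a pointwise doubling measure with finite $\alpha$-square function is rectifiable, and that doubling is needed; the converse is due to Tolsa \cite{To15}. D\k{a}browski \cite{Da1,Da2} characterised rectifiability with no doubling hypothesis, using the $W_{2}$-based numbers of \cite{To12}, or $\alpha$- and $\beta_{2}$-numbers together. Azzam and D\k{a}browski \cite{AD} obtained $L^{p}$ estimates on uniformly rectifiable sets. These results cover, for slightly different coefficients, the case where $\nu$ is Lebesgue measure on $\R^{d}$. They do not apply to, say, a doubling measure $\nu$ on the plane which is singular.

Our first two results extend Orponen's theorems to all dimensions, under weaker hypotheses.

\begin{thm}\label{thmDyadic}
Let $\mu,\nu$ be finite Borel measures on $[0,1)^{d}$, and $\calS_{\calD}^{2} := \sum_{Q \in \calD} \alpha^{2}(Q)\chi_{Q}$.
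\begin{itemize}
\item[(a)] $\calS_{\calD} < \infty$ at $\mu_{a}$ almost every point.
\item[(b)] If $\nu$ is dyadically doubling, then $\calS_{\calD} = \infty$ at $\mu_{s}$ almost every point.
\end{itemize}
\end{thm}

The measure $\mu$ may charge the boundaries of cubes. (The arXiv version of \cite{O} suggests that $\mu = \delta_{0}$ rules this out. But with $\nu$ Lebesgue measure, $\alpha([0,2^{-k})) = 1/4$ for all $k$, so there is no conflict.)

\begin{thm}\label{thmCentred}
Let $\mu,\nu$ be Radon measures on $\R^{d}$, let $\mathbf{a}$ be any of $\alpha,\alpha_{s},\alpha_{1},\gamma$, and put
\[ \calS^{2}(x) := \int_{0}^{1} \mathbf{a}^{2}(B(x,r)) \, \frac{dr}{r}. \]
\begin{itemize}
\item[(a)] $\calS < \infty$ at $\mu_{a}$ almost every point.
\item[(b)] If $\nu$ is doubling on its support, then $\calS = \infty$ at $\mu_{s}$ almost every point.
\end{itemize}
\end{thm}

Part (a) gives a positive answer to Orponen's question, with no assumption on $\nu$. One would like to remove the assumption from part (b) as well. That is impossible: for $\alpha$ and $\alpha_{s}$, it does not even suffice that both measures are pointwise doubling (Example \ref{exAtom}). The main result of the paper is a version of the theorem which holds for every pair of measures. Equip the set of balls $B = B(y,r)$, $y \in \R^{d}$, $0 < r < 1$, with the measure
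\[ dB := \frac{dy \, dr}{r^{d + 1}}. \]
Integrating over the balls which contain $x$ is the continuous analogue of summing over the dyadic cubes which contain $x$.

\begin{thm}\label{thmMain}
Let $\mu,\nu$ be arbitrary Radon measures on $\R^{d}$, and put
\[ \calG^{2}(x) := \int_{\{B \, : \, x \in B\}} \gamma^{2}(B) \, dB. \]
\begin{itemize}
\item[(a)] $\calG < \infty$ at $\mu_{a}$ almost every point.
\item[(b)] $\calG = \infty$ at $\mu_{s}$ almost every point.
\end{itemize}
\end{thm}

\begin{cor}
One has $\mu \ll \nu$ if and only if $\calG$ is finite $\mu$ almost everywhere, and $\mu \perp \nu$ if and only if $\calG$ is infinite $\mu$ almost everywhere.
\end{cor}

Both new features of $\calG$ are needed. If $\gamma$ is replaced by $\gamma_{p}$, then (a) fails for every $p > 2$ and (b) fails for every $p < 2$ (Example \ref{exAtom}). The exponent $2$ is singled out in a similar way for $\beta_{p}$-numbers \cite{To19}. If only centred balls are used, then (b) fails, even for the larger numbers $\alpha_{2}$ (Example \ref{exCantor}). So the two-measure analogue of D\k{a}browski's $W_{2}$-criterion is false. The last theorem says exactly what centred balls can detect.

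\begin{thm}\label{thmRange}
Let $d \geq 1$, $1 \leq p < \infty$ and $0 < q < \infty$. The following are equivalent.
\begin{itemize}
\item[(i)] For all Radon measures $\mu,\nu$ on $\R^{d}$,
\[ \int_{0}^{1} \alpha_{p}^{q}(B(x,r)) \, \frac{dr}{r} = \infty \quad \text{for $\mu_{s}$ almost every } x. \]
\item[(ii)] $q \leq 2$ and $q < p$.
\end{itemize}
\end{thm}

For $q < p$ the integral can diverge although $\mu \ll \nu$ (Example \ref{exAtom}). Hence no choice of $(p,q)$ gives a characterisation of absolute continuity.

\subsection{Outline of the paper, and the ideas of the proofs}
In \cite{O}, the $\alpha$-numbers are compared with Haar coefficients, which are then handled by a product formula as in \cite{FKP}; see also \cite{Bu,GN}. We keep this two-step plan, but use Hellinger distances attached to a partition of unity by splines. They are bounded by $\gamma$- and $\alpha$-numbers in Section \ref{secComparison}. Section \ref{secTree} shows that they detect singularity. This is a form of the criterion of Kakutani \cite{Ka} and Kabanov, Liptser and Shiryaev \cite{KLS}. Section \ref{secB} deduces Theorems \ref{thmDyadic}(b) and \ref{thmMain}(b), and the positive half of Theorem \ref{thmRange}.

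Theorem \ref{thmCentred}(b) is proved in Section \ref{secDoubling} by following a relative entropy from scale to scale. For earlier uses of entropy in this circle of problems, see \cite{LN}.

All parts (a) are proved in Section \ref{secA}, which is independent of Sections \ref{secComparison}--\ref{secDoubling}. As in \cite{To09,O,AD}, a density is expanded in martingale differences over adjacent dyadic systems. We apply this to the bounded density $d\mu/d(\mu + \nu)$, and control the boundaries of balls by averaging. Section \ref{secExamples} contains the counterexamples.

Implicit constants may depend on $d,p,q$, and on $D$ when doubling is assumed. All statements are local, so in Sections \ref{secComparison}--\ref{secB} and \ref{secA} we restrict the measures to a large ball and assume that they are finite. The differentiation theorems for Radon measures \cite[Chapter 2]{Ma} are used freely.

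\section{Comparison of $\alpha$-numbers and Hellinger numbers}\label{secComparison}

\begin{definition}[Refinable systems]
A \emph{refinable system} $\Theta$ is a disjoint union of families $\Theta_{k}$, $k \geq 0$, of non-negative Borel functions with two properties.
\begin{itemize}
\item[(R1)] $\Theta_{k}$ is a locally finite partition of unity on $\R^{d}$, and each $\theta \in \Theta_{k}$ vanishes outside a set of diameter $\lesssim 2^{-k}$.
\item[(R2)] Each $\theta \in \Theta_{k}$ is a finite sum $\theta = \sum_{\theta' \in \Theta_{k + 1}} a(\theta,\theta')\theta'$, where $a(\theta,\theta') \geq 0$, and $\sum_{\theta \in \Theta_{k}} a(\theta,\theta') = 1$ for every $\theta' \in \Theta_{k + 1}$.
\end{itemize}
For $\theta \in \Theta_{k}$ and $\theta' \in \Theta_{k + 1}$, and with $0/0 := 0$, put
\[ \pp_{\theta'} := \frac{a(\theta,\theta')\mu(\theta')}{\mu(\theta)}, \quad \qq_{\theta'} := \frac{a(\theta,\theta')\nu(\theta')}{\nu(\theta)}, \quad H^{2}(\theta) := \sum_{\theta'} \left(\sqrt{\pp_{\theta'}} - \sqrt{\qq_{\theta'}}\right)^{2}. \]
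\end{definition}

The \emph{Hellinger numbers} satisfy $H^{2}(\theta) \leq 2$, and $H(\theta) = 1$ if $\mu(\theta) > 0 = \nu(\theta)$. Functions $\theta$ with $\mu(\theta) = 0$ vanish $\mu$ almost everywhere and can be ignored.

\subsection{Dyadic cubes}
The indicator functions of dyadic cubes form a refinable system. As observed in \cite{O}, the number $\alpha(Q)$ alone does not give linear control on how mass is divided among the children of $Q$. It does so together with the $\alpha$-numbers of the children.

\begin{lemma}\label{lemDyadic}
If $\nu$ is dyadically doubling, $Q \in \calD$ and $\mu(Q) > 0$, then
\[ H^{2}(\chi_{Q}) \lesssim \alpha^{2}(Q) + \sum_{Q' \in \ch(Q)} \frac{\mu(Q')}{\mu(Q)}\alpha^{2}(Q'). \]
\end{lemma}

\begin{proof}
Fix $Q' \in \ch(Q)$, and write $\pp = \mu(Q')/\mu(Q)$ and $\qq = \nu(Q')/\nu(Q) \geq 1/D$. Let $\psi := \dist(\cdot,\R^{d} \setminus Q')/r_{Q'}$ and $c := \nu(\psi)/\nu(Q')$. Then $c \geq 1/(4D^{2})$, because $\psi \geq 1/4$ on a grandchild of $Q'$. After rescaling, $\psi/2$ is a test function for $Q$, and $\psi$ is one for $Q'$. Therefore
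\[ \left|\frac{\mu(\psi)}{\mu(Q)} - c\qq\right| \leq 2\alpha(Q) \quad \text{and} \quad \left|\frac{\mu(\psi)}{\mu(Q)} - c\pp\right| \leq \pp\,\alpha(Q'). \]
It follows that $(\sqrt{\pp} - \sqrt{\qq})^{2} \leq D(\pp - \qq)^{2} \lesssim \alpha^{2}(Q) + \pp\,\alpha^{2}(Q')$. Now sum over $Q'$.
\end{proof}

\subsection{Splines}
Let $b := \chi_{[0,1]} \ast \chi_{[0,1]} \ast \chi_{[0,1]}$ be the quadratic B-spline. It is $C^{1}$, positive exactly on $(0,3)$, and equal to $t^{2}/2$ on $[0,1]$ and to $(3 - t)^{2}/2$ on $[2,3]$. In particular, $\sqrt{b}$ is Lipschitz. Moreover, $\sum_{i \in \Z} b(t - i) = 1$ and
\[ b(t) = \tfrac{1}{4}b(2t) + \tfrac{3}{4}b(2t - 1) + \tfrac{3}{4}b(2t - 2) + \tfrac{1}{4}b(2t - 3). \]
The coefficients of the even translates add up to one, as do those of the odd translates. So the functions
\[ \theta_{k,i}(x) := \prod_{l = 1}^{d} b(2^{k}x_{l} - i_{l}), \qquad k \geq 0, \ i \in \Z^{d}, \]
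form a refinable system, the \emph{spline system}. The support of $\theta = \theta_{k,i}$ is $R_{\theta} := 2^{-k}(i + [0,3]^{d})$. Let $R_{\theta}^{\ast}$ be its closed $2^{-k}$-neighbourhood, and note that
\begin{equation}\label{inBall} R_{\theta}^{\ast} \subset B(z,5\sqrt{d}\,2^{-k}), \qquad z \in R_{\theta}. \end{equation}

\begin{lemma}\label{lemSpline}
Let $\theta \in \Theta_{k}$ be a spline with $\mu(\theta) > 0$, let $B \supset R_{\theta}^{\ast}$ be a ball, and write $\lambda := 2^{k}r_{B} \geq 1$. Then
\begin{equation}\label{HGamma} H^{2}(\theta)\mu(\theta) \lesssim \lambda^{2}\gamma^{2}(B)\mu(B). \end{equation}
If $0 < q \leq 2$ and $q < p$, then also
\begin{equation}\label{HAlpha} H^{2}(\theta)\mu(\theta) \lesssim \lambda^{q}\alpha_{p}^{q}(B)\,\mu(R_{\theta}^{\ast})^{1 - q/p}\mu(B)^{q/p}. \end{equation}
\end{lemma}

\begin{proof}
Both claims are trivial if $\nu(B) = 0$, so assume $\nu(B) > 0$. List the $4^{d}$ non-zero functions $(a(\theta,\theta')\theta')^{1/2} \circ T_{B}^{-1}$ as $\psi_{j}$. They are $C\lambda$-Lipschitz, take values in $[0,1]$, and vanish outside $T_{B}(R_{\theta})$. Consider the vectors
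\[ u := (\|\psi_{j}\|_{L^{2}(\mu_{B})})_{j} \quad \text{and} \quad v := (\|\psi_{j}\|_{L^{2}(\nu_{B})})_{j}. \]
By (R2), $|u|^{2} = \mu(\theta)/\mu(B)$ and $H(\theta) = \big|u/|u| - v/|v|\big| \leq 2|u - v|/|u|$, where $v/|v| := 0$ if $v = 0$. Thus
\[ H^{2}(\theta)\mu(\theta) \leq 4|u - v|^{2}\mu(B). \]
Since $|u - v| \lesssim \lambda\gamma(B)$ by the definition of $\gamma$, this proves \eqref{HGamma}.

For \eqref{HAlpha}, write $A := \lambda\alpha_{p}(B)$ and $m := \mu(R_{\theta}^{\ast})/\mu(B)$. If $A^{p} > m$, the bound $H^{2}(\theta)\mu(\theta) \leq 2m\mu(B)$ suffices. Otherwise, let $(Y,Z)$ be an optimal coupling for $\alpha_{p}(B)$, and put $\xi := \min\{1,\lambda|Y - Z|\}$. If $\psi_{j}(Y) \neq \psi_{j}(Z)$, then $Y \in T_{B}(R_{\theta}^{\ast})$ or $\xi = 1$. Using $\xi^{2} \leq \xi^{q}$ and H\"older's inequality, we get
\begin{align*} |u - v|^{2} \leq \sum_{j} \E|\psi_{j}(Y) - \psi_{j}(Z)|^{2} & \lesssim \E\big[\xi^{q}\chi_{T_{B}(R_{\theta}^{\ast})}(Y)\big] + \E\xi^{p}\\ & \leq A^{q}m^{1 - q/p} + A^{p} \leq 2A^{q}m^{1 - q/p}. \qedhere \end{align*}
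\end{proof}

\section{Absolute continuity from Hellinger numbers}\label{secTree}

The next proposition is essentially the criterion of \cite{KLS}, applied to the two Markov chains with transition probabilities $\pp$ and $\qq$. We prove it directly in the form needed here.

\begin{proposition}\label{propKLS}
For any refinable system $\Theta$ and any finite measures $\mu,\nu$, the function
\[ \calH(x) := \sum_{\theta \in \Theta} H^{2}(\theta)\theta(x) \]
is infinite $\mu_{s}$ almost everywhere.
\end{proposition}

\begin{proof}
It suffices to show that $\mu(E) = 0$ whenever $E$ is compact, $\nu(E) = 0$, and $\calH$ is bounded on $E$. Fix $0 < \epsilon < 1$, and choose $k_{0}$ with
\begin{equation}\label{tail} \sum_{k \geq k_{0}} \sum_{\theta \in \Theta_{k}} H^{2}(\theta)\mu(\theta\chi_{E}) \leq \epsilon^{2}. \end{equation}
A \emph{word} of generation $n \geq k_{0}$ is a sequence $w = (\theta_{k_{0}},\ldots,\theta_{n})$ with $\theta_{k} \in \Theta_{k}$. Its children are its extensions by one letter. Put
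\[ \theta_{w} := \theta_{n}\prod_{k = k_{0}}^{n - 1} a(\theta_{k},\theta_{k + 1}), \qquad H(w) := H(\theta_{n}), \qquad \Sigma(w) := \sum_{k = k_{0}}^{n} H^{2}(\theta_{k}). \]
By (R2), $\theta_{w}$ is the sum of the functions $\theta_{w'}$ over the children $w'$ of $w$, and each $\theta \in \Theta_{n}$ is the sum of the functions $\theta_{w}$ over the words ending in $\theta$.

Let $\calT$ consist of the words with $\mu(\theta_{w}\chi_{E}) > 0$ and $\Sigma(w) \leq \epsilon$, and let $\calT_{n}$ be its $n^{\mathrm{th}}$ generation, a finite set. The parent of a word in $\calT$ is in $\calT$. Also $\nu(\theta_{w}) > 0$ for $w \in \calT$, since $H(w) < 1$. The sum of $\Sigma(w)\mu(\theta_{w}\chi_{E})$ over all words of generation $n$ is a partial sum of \eqref{tail}. So, by Chebyshev's inequality,
\begin{equation}\label{bigTree} \sum_{w \in \calT_{n}} \mu(\theta_{w}) \geq \mu(E) - \epsilon. \end{equation}
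Moreover,
\begin{equation}\label{packing} \sum_{w \in \calT} H^{2}(w)\mu(\theta_{w}) \leq \epsilon\mu(\R^{d}). \end{equation}
To see this, restrict the sum to generations at most $n$, and expand each $\theta_{w}$ over its descendants $v$ of generation $n$. The initial segments of a fixed $v$ which belong to $\calT$ contribute at most $\epsilon\mu(\theta_{v})$ in total, and $\sum_{v} \theta_{v} = 1$.

Fix $t > 0$, and define
\[ F(w) := \frac{\mu(\theta_{w})^{2}}{\mu(\theta_{w}) + t\nu(\theta_{w})} \geq \mu(\theta_{w}) - t\nu(\theta_{w}). \]
Let $w \in \calT$, and write $M = \mu(\theta_{w})$ and $N = t\nu(\theta_{w})$. The corresponding quantities for the children of $w$ are $M\pp_{j}$ and $N\qq_{j}$, where $\pp,\qq$ are the probability vectors defining $H(w)$. Omitting indices with $\pp_{j} = \qq_{j} = 0$, and using $MN/(M + N) \leq \min\{M,N\}$, one computes
\begin{align*} \sum_{w' \in \ch(w)} F(w') - F(w) & = \left(\frac{MN}{M + N}\right)^{2}\sum_{j} \frac{(\pp_{j} - \qq_{j})^{2}}{M\pp_{j} + N\qq_{j}}\\ & \leq M\sum_{j} \frac{(\pp_{j} - \qq_{j})^{2}}{\pp_{j} + \qq_{j}} \leq 2H^{2}(w)\mu(\theta_{w}). \end{align*}
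Sum this over the generations of $\calT$, discarding the non-negative terms $F(w')$ with $w' \notin \calT$. Together with \eqref{bigTree} and \eqref{packing}, this gives
\[ \mu(E) - \epsilon - t\sum_{w \in \calT_{n}} \nu(\theta_{w}) \leq \sum_{w \in \calT_{n}} F(w) \leq \sum_{w \in \calT_{k_{0}}} F(w) + 2\epsilon\mu(\R^{d}). \]
The sum on the left is at most the $\nu$-measure of the $C2^{-n}$-neighbourhood of $E$, so it tends to zero as $n \to \infty$. The sum on the right tends to zero as $t \to \infty$. Taking the limits in this order yields $\mu(E) \leq \epsilon + 2\epsilon\mu(\R^{d})$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Proofs of Theorems \ref{thmDyadic}(b) and \ref{thmMain}(b), and sufficiency in Theorem \ref{thmRange}}\label{secB}

In each case we show that $\calH(x) < \infty$ at $\mu$ almost every $x$ where the sum or integral in question converges. Proposition \ref{propKLS} then finishes the proof.

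\begin{proof}[Proof of Theorem \ref{thmDyadic}(b)]
Use the dyadic system, and normalise $\mu$ to be a probability measure. Let $\xi_{k}(x) := \alpha^{2}(Q)$, where $x \in Q \in \calD$ and $r_{Q} = 2^{-k}$. Let $\E_{k}$ be the conditional expectation with respect to $\mu$ and the cubes of side-length $2^{-k}$. Lemma \ref{lemDyadic} says that
\[ \calH \lesssim \sum_{k} \xi_{k} + \sum_{k} \E_{k}\xi_{k + 1} \quad \text{$\mu$ almost everywhere.} \]
Fix $M > 0$, and let $A_{k} := \{\xi_{0} + \ldots + \xi_{k} \leq M\}$. Since the $\xi_{k}$ are uniformly bounded,
\[ \int \sum_{k} \chi_{A_{k}}\E_{k}\xi_{k + 1} \, d\mu = \int \sum_{k} \chi_{A_{k}}\xi_{k + 1} \, d\mu \leq M + C. \]
Hence $\calH < \infty$ at $\mu$ almost every point of $\bigcap_{k} A_{k} = \{\calS_{\calD}^{2} \leq M\}$.
\end{proof}

In the rest of the section, $\Theta$ is the spline system.

\begin{proof}[Proof of Theorem \ref{thmMain}(b)]
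Fix $M > 0$, and let $E := \{\calG \leq M\}$. By Fubini's theorem,
\begin{equation}\label{fubini} \int \gamma^{2}(B)\mu(B \cap E) \, dB = \int_{E} \calG^{2} \, d\mu < \infty. \end{equation}
Call a ball \emph{poor} if $\mu(B \cap E) < \mu(B)/2$. We use Lemma \ref{lemDiff} below, with $\sigma = \mu$ and $f = \chi_{E}$: for $\mu$ almost every $x \in E$, the poor balls containing $x$ have finite $dB$-measure.

To $\theta = \theta_{k,i}$, associate the set of balls
\[ \calW_{\theta} := \{B(y,r) : y \in 2^{-k}(i + [0,1)^{d}), \ 5\sqrt{d}\,2^{-k} \leq r < 10\sqrt{d}\,2^{-k}\}. \]
Each generation contributes at most $2$ to $\calH$, so we only consider $k$ with $10\sqrt{d}\,2^{-k} \leq 1$. The sets $\calW_{\theta}$ are disjoint and have $dB$-measure $\sim 1$. By \eqref{inBall}, every $B \in \calW_{\theta}$ contains $R_{\theta}^{\ast}$. Use \eqref{HGamma} if $B$ is not poor, and $H^{2}(\theta) \leq 2$ if it is. Averaging over $\calW_{\theta}$ gives
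\[ H^{2}(\theta) \lesssim \frac{1}{\mu(\theta)}\int_{\calW_{\theta}} \gamma^{2}(B)\mu(B \cap E) \, dB + \int_{\calW_{\theta}} \chi_{\{B \text{ poor}\}} \, dB. \]
Multiply by $\theta(x)$ and sum over $\theta$. The first terms add up to a function whose $\mu$-integral is at most \eqref{fubini}. The second terms add up to at most the measure of the poor balls containing $x$. Thus $\calH < \infty$ at $\mu$ almost every point of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRange}, \textup{(ii)} $\Rightarrow$ \textup{(i)}]
Let $G$ be a bounded Borel set on which the integral in (i) is bounded. Let $0 < r_{0} < 1/4$, and let $E \subset G$ be a Borel set such that
\begin{equation}\label{density} \mu(G \cap B(z,r)) \geq \tfrac{1}{2}\mu(B(z,r)) > 0, \qquad z \in E, \ 0 < r \leq r_{0}. \end{equation}
By the density theorem, countably many such sets $E$ cover $\mu$ almost all points where the integral converges. So it is enough to prove that
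\begin{equation}\label{goal} \sum_{\theta \, : \, R_{\theta} \cap E \neq \emptyset} H^{2}(\theta)\mu(\theta) < \infty. \end{equation}

As is usual in non-doubling analysis, we pass from $R_{\theta}$ to the first doubling ball around it. Fix $N$ with $N(1 - q/p) \geq q + d + 1$; in particular $N > d$. For $\theta \in \Theta_{k}$ as in \eqref{goal}, pick $z \in R_{\theta} \cap E$, and put $\rho_{n} := 5\sqrt{d} \cdot 8^{n}2^{-k}$. Let $n = n(\theta) \geq 0$ be the least integer such that
\[ \rho_{n} > r_{0} \quad \text{or} \quad \mu(B(z,\rho_{n + 1})) \leq 8^{N}\mu(B(z,\rho_{n})). \]
By \eqref{inBall} and minimality,
\begin{equation}\label{smallMass} \mu(R_{\theta}^{\ast}) \leq \mu(B(z,\rho_{0})) \leq 8^{-Nn}\mu(B(z,\rho_{n})). \end{equation}
If $\rho_{n} > r_{0}$, this gives $\mu(\theta) \lesssim (2^{-k}/r_{0})^{N}\mu(\R^{d})$. There are $O(2^{kd})$ terms of generation $k$ in \eqref{goal}, so these $\theta$ make a finite contribution.

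Suppose then that $\rho_{n} \leq r_{0}$. For $x \in B(z,\rho_{n})$ and $2\rho_{n} \leq r < 4\rho_{n}$, one has $B(z,\rho_{n}) \subset B(x,r) \subset B(z,\rho_{n + 1})$. So \eqref{HAlpha}, with $\lambda \sim 8^{n}$, and \eqref{smallMass} give
\[ H^{2}(\theta)\mu(\theta) \lesssim 8^{-n(d + 1)}\alpha_{p}^{q}(B(x,r))\mu(B(z,\rho_{n})). \]
Averaging, and using \eqref{density}, we obtain
\[ H^{2}(\theta)\mu(\theta) \lesssim 8^{-n(d + 1)}\int_{G \cap B(z,\rho_{n})}\int_{2\rho_{n}}^{4\rho_{n}} \alpha_{p}^{q}(B(x,r)) \, \frac{dr}{r} \, d\mu(x). \]
For fixed $n$, the radius $r$ determines $k$, and then the point $x$ leaves $\lesssim 8^{nd}$ choices for $\theta$. Hence the splines with $n(\theta) = n$ contribute
\[ \lesssim 8^{-n}\int_{G}\int_{0}^{1} \alpha_{p}^{q}(B(x,r)) \, \frac{dr}{r} \, d\mu(x). \]
Summing over $n$ proves \eqref{goal}.
\end{proof}

\section{The centred square function for doubling measures}\label{secDoubling}

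Here we prove Theorem \ref{thmCentred}(b). The splines are no longer convenient, since $\nu(\theta)$ can be very small when $R_{\theta}$ barely meets $\spt \nu$. We use partitions of unity adapted to the measures instead. They need not be refinable.

Outside $\spt \mu \cap \spt \nu$, all the numbers equal $1$ at small scales, and $\calS = \infty$. For balls centred on this set, \eqref{chain}, \eqref{smoothRough} and doubling give $\alpha_{s} \lesssim \alpha \leq \alpha_{1} \leq \gamma$. So we may take $\mathbf{a} = \alpha_{s}$.

Suppose that $\mu_{s}(\{\calS < \infty\}) > 0$. By the differentiation theorems and Egorov's theorem, there are a bounded Borel set $G \subset \spt \mu \cap \spt \nu$ and a compact set $E \subset G$ with $\mu(E) > 0$, such that \eqref{density} holds for some $r_{0} > 0$, and
\begin{equation}\label{uniform} \lim_{\rho \to 0} \sup_{x \in G} \int_{0}^{\rho} \alpha_{s}^{2}(B(x,r)) \, \frac{dr}{r} = 0, \qquad \lim_{r \to 0} \inf_{x \in E} \frac{\mu(B(x,r))}{\nu(B(x,r))} = \infty. \end{equation}
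Below, $k$ is always sufficiently large.

\subsection{Partitions of unity, and their properties}
Let $r_{k} := 4^{-k}$, and let $X_{k}$ be a maximal $r_{k}$-separated subset of $E$. We regard the $X_{k}$ as disjoint index sets. For $z \in X_{k}$, put
\[ \eta_{z}(x) := \min\left\{1,\left(3 - \frac{|x - z|}{r_{k}}\right)_{+}\right\}, \quad \theta_{z} := \frac{\eta_{z}}{\max\{1,\sum_{y \in X_{k}} \eta_{y}\}}, \quad w_{k} := \sum_{z \in X_{k}} \theta_{z}. \]
The function $\theta_{z}$ is $(C/r_{k})$-Lipschitz, vanishes outside $B(z,3r_{k})$, and is $\gtrsim 1$ on $B(z,2r_{k})$. Further, $0 \leq w_{k} \leq 1$, with $w_{k} = 1$ where $\dist(\cdot,E) \leq r_{k}$, and $w_{k} = 0$ where $\dist(\cdot,E) \geq 3r_{k}$. In particular, $w_{k} = 1$ on $\spt w_{k + 1}$.

For $z \in X_{k}$, choose a ball $B_{z}$ with centre in $G \cap B(z,r_{k})$ and radius in $[10r_{k},40r_{k}]$, such that $\epsilon_{z} := \alpha_{s}(B_{z})$ satisfies
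\begin{equation}\label{epsZ} \epsilon_{z}^{2}\,\mu(G \cap B(z,r_{k})) \leq \int_{G \cap B(z,r_{k})}\int_{10r_{k}}^{40r_{k}} \alpha_{s}^{2}(B(x,r)) \, \frac{dr}{r} \, d\mu(x). \end{equation}
By \eqref{uniform}, $\max_{z \in X_{k}} \epsilon_{z} \to 0$ as $k \to \infty$. Write $M_{z} := \mu(\varphi \circ T_{B_{z}})$ and $N_{z} := \nu(\varphi \circ T_{B_{z}})$. If $\psi \geq 0$ is $O(1/r_{k})$-Lipschitz and vanishes outside $B(z,5r_{k}) \subset B_{z}$, then $\nu(\psi) \lesssim N_{z}$ and
\begin{equation}\label{test1} \left|\frac{\mu(\psi)}{M_{z}} - \frac{\nu(\psi)}{N_{z}}\right| \lesssim \epsilon_{z}. \end{equation}
If, in addition, $\psi \gtrsim 1$ on a ball of radius $r_{k}/16$ centred on $\spt \nu$, then $\nu(\psi) \sim N_{z}$ by doubling. Since $\epsilon_{z}$ is small, in this case
\begin{equation}\label{test2} \mu(\psi) \sim M_{z} \quad \text{and} \quad \frac{\mu(\psi)}{\nu(\psi)} = (1 + O(\epsilon_{z}))\frac{M_{z}}{N_{z}}. \end{equation}

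Let $P_{k}$ be the set of $z \in X_{k}$ with $\nu(\theta_{z}(1 - w_{k + 1})) > 0$.

\begin{lemma}\label{lemSums}
Both $\sum_{k}\sum_{z \in X_{k}} \epsilon_{z}^{2}M_{z}$ and $\sum_{k}\sum_{z \in P_{k}} M_{z}$ are finite.
\end{lemma}

\begin{proof}
Apply \eqref{test2} to a bump function in $B(z,r_{k})$, and then use \eqref{density}. This gives $M_{z} \lesssim \mu(G \cap B(z,r_{k}))$. The domains of integration in \eqref{epsZ} have bounded overlap, so the first sum is $\lesssim \int_{G} \calS^{2} \, d\mu < \infty$.

If $z \in P_{k}$, there is $y_{z} \in \spt \nu \cap B(z,3r_{k})$ with $\dist(y_{z},E) > r_{k}/4$. Applying \eqref{test2} to a bump function in $B(y_{z},r_{k}/8)$ gives $M_{z} \lesssim \mu(B(y_{z},r_{k}/8))$. For fixed $k$, these balls have bounded overlap and lie in $\{r_{k}/8 < \dist(\cdot,E) < 4r_{k}\}$. So they have bounded overlap when $k$ varies too. They all lie in a bounded set, and hence the second sum is finite.
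\end{proof}

\subsection{Proof of Theorem \ref{thmCentred}(b)}
Consider the densities and entropies
\[ f_{z} := \frac{\mu(\theta_{z})}{\nu(\theta_{z})} \quad \text{and} \quad h_{k} := \sum_{z \in X_{k}} \mu(\theta_{z})\log f_{z}. \]
By doubling, $f_{z} \gtrsim \mu(B(z,r_{k}))/\nu(B(z,r_{k}))$. So $\min_{z \in X_{k}} f_{z} \to \infty$ by \eqref{uniform}. Since $\mu(w_{k}) \geq \mu(E) > 0$, it follows that $h_{k} \to \infty$. We reach a contradiction by bounding $h_{k}$ from above.

In the sums below, $z \in X_{k}$, $y \in X_{k + 1}$ and $\theta_{z}\theta_{y} \not\equiv 0$. Recall that $w_{k}\theta_{y} = \theta_{y}$ and $w_{k + 1}\theta_{z} \leq \theta_{z}$, and that $\log f_{z} \geq 0$ for large $k$. Therefore
\[ h_{k + 1} - h_{k} \leq \sum_{z,y} \mu(\theta_{z}\theta_{y})\log\frac{f_{y}}{f_{z}} \leq \sum_{z,y} \mu(\theta_{z}\theta_{y})\left(\frac{f_{y}}{f_{z}} - 1\right) = I_{k} + J_{k}, \]
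where
\[ I_{k} := \sum_{z,y} \big[\mu(\theta_{z}\theta_{y}) - f_{z}\nu(\theta_{z}\theta_{y})\big]\left(\frac{f_{y}}{f_{z}} - 1\right), \qquad J_{k} := \sum_{z,y} \nu(\theta_{z}\theta_{y})(f_{y} - f_{z}). \]
For each $z$ there are boundedly many $y$, and \eqref{test2} applies to both $\theta_{z}$ and $\theta_{y}$. Thus $|f_{y}/f_{z} - 1| \lesssim \epsilon_{z}$. By \eqref{test1} for $\theta_{z}\theta_{y}$ and \eqref{test2} for $\theta_{z}$, the square bracket is $O(\epsilon_{z}M_{z})$. So $I_{k} \lesssim \sum_{z \in X_{k}} \epsilon_{z}^{2}M_{z}$. Next, since $w_{k + 1} \leq w_{k}$,
\[ J_{k} = \mu(w_{k + 1}) - \mu(w_{k}) + \sum_{z \in X_{k}} f_{z}\,\nu(\theta_{z}(1 - w_{k + 1})) \leq \sum_{z \in P_{k}} \mu(\theta_{z}) \lesssim \sum_{z \in P_{k}} M_{z}. \]
Lemma \ref{lemSums} now gives $\sup_{k} h_{k} < \infty$, the desired contradiction. \qed

\section{Parts (a) of the main theorems}\label{secA}

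\subsection{A square function estimate for arbitrary measures}
Let $\sigma$ be a finite Borel measure on $\R^{d}$, and let $f \colon \R^{d} \to [0,1]$ be Borel. Write $\langle f \rangle_{A}$ for the $\sigma$-average of $f$ over $A$, and $\|\cdot\|_{A}$ for the norm of $L^{2}(\sigma|_{A})$. Balls and cubes of zero $\sigma$-measure are ignored.

By the well-known one-third trick, there are finitely many dyadic systems $\calD^{t}$ in $\R^{d}$, one of them the standard one, such that every ball $B$ lies in a cube $Q(B) \in \bigcup_{t} \calD^{t}$ with $\diam Q(B) \leq C_{0}r_{B}$. For $B \in \calD$, let $Q(B) := B$. Let $\E_{m}^{t}$ be the conditional expectation with respect to $\sigma$ and the cubes of side-length $2^{-m}$ in $\calD^{t}$. Put
\[ \Delta_{m}^{t} := \E_{m + 1}^{t}f - \E_{m}^{t}f \quad \text{and} \quad F_{m} := \sum_{t} |\Delta_{m}^{t}|^{2}. \]
By orthogonality, $\sum_{m \in \Z} \sigma(F_{m}) < \infty$. Define
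\[ K_{\delta} := \delta^{1/2}\chi_{[0,1)} + \delta^{-1/2}\chi_{[1 - \delta,1)} \quad \text{and} \quad \delta_{m} := \delta_{m}(B) := \frac{\sqrt{d}\,2^{-m}}{r_{B}}. \]
For a ball $B = B(y,r)$, and for a cube $Q \in \calD$, let
\begin{align*} \Lambda^{2}(B) & := \sum_{m \, : \, \delta_{m} \leq C_{0}} \int K_{\delta_{m}}\left(\frac{|u - y|}{r}\right)F_{m}(u) \, d\sigma(u),\\ \Lambda^{2}(Q) & := \sum_{m \, : \, 2^{-m} \leq r_{Q}} \delta_{m}^{1/2}\int_{Q} F_{m} \, d\sigma. \end{align*}

\begin{lemma}\label{lemLambda}
For $\sigma$ almost every $x$, the following quantities are finite:
\[ \sum_{x \in Q \in \calD} \frac{\Lambda^{2}(Q)}{\sigma(Q)}, \qquad \int_{\{B \, : \, x \in B\}} \frac{\Lambda^{2}(B)}{\sigma(B)} \, dB, \qquad \int_{0}^{1} \frac{\Lambda^{2}(B(x,r))}{\sigma(B(x,r/2))} \, \frac{dr}{r}. \]
\end{lemma}

\begin{proof}
We show that each has $\sigma$-integral $\lesssim \sum_{m} \sigma(F_{m})$. The first integral is $\sum_{Q} \Lambda^{2}(Q)$, and it suffices to sum a geometric series. The second is $\int \Lambda^{2}(B) \, dB$. For it, note that
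\[ \int K_{\delta}\left(\frac{|u - y|}{r}\right)\frac{dy}{r^{d}} \lesssim \delta^{1/2} \quad \text{and} \quad \int_{r \gtrsim 2^{-m}} \left(\frac{2^{-m}}{r}\right)^{1/2}\frac{dr}{r} \lesssim 1. \]

For the third, fix $m$, $u$, and a dyadic number $R \gtrsim 2^{-m}$. The second term of $K_{\delta_{m}}(|u - x|/r)$ vanishes unless $|u - x| < r \leq |u - x| + \sqrt{d}\,2^{-m}$. Hence
\[ \int_{R}^{2R} K_{\delta_{m}}\left(\frac{|u - x|}{r}\right)\frac{dr}{r} \lesssim \left(\frac{2^{-m}}{R}\right)^{1/2}\chi_{B(u,2R)}(x). \]
Split $B(u,2R)$ into boundedly many sets $A$ of diameter less than $R/2$. Since $\sigma(B(x,R/2)) \geq \sigma(A)$ for $x \in A$, we have
\[ \int_{B(u,2R)} \frac{d\sigma(x)}{\sigma(B(x,R/2))} \lesssim 1. \]
Combine the last two estimates, sum over $R$, integrate against $F_{m}(u) \, d\sigma(u)$, and sum over $m$.
\end{proof}

\begin{lemma}\label{lemPairing}
Let $B$ be a ball or a cube in $\calD$, and let $g,h$ be bounded Borel functions on $B$ with
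\begin{equation}\label{pair} |g(u)| \leq h(u) \quad \text{and} \quad |g(u) - g(v)| \leq \left(\frac{|u - v|}{r_{B}}\right)^{1/2}(h(u) + h(v)) \end{equation}
for all $u,v \in B$. Then
\[ \left|\int_{B} g \cdot (f - \langle f \rangle_{Q(B)}) \, d\sigma\right| \lesssim \Lambda(B)\|h\|_{B}. \]
\end{lemma}

\begin{proof}
Let $Q(B) \in \calD^{t}$ have side-length $2^{-k}$. Then $f - \langle f \rangle_{Q(B)} = \sum_{m \geq k} \Delta_{m}^{t}$ on $Q(B)$, with convergence in $L^{2}(\sigma)$. Fix $m \geq k$, and let $P \in \calD^{t}$ have side-length $2^{-m}$. The function $\Delta_{m}^{t}$ has mean zero on $P$. If $P \subset B$, then $|g - \langle g \rangle_{P}| \leq \delta_{m}^{1/2}(h + \langle h \rangle_{P})$ on $P$, and so
\[ \left|\int_{P} g\Delta_{m}^{t} \, d\sigma\right| \leq 2\delta_{m}^{1/2}\|h\|_{P}\|\Delta_{m}^{t}\|_{P}. \]
If $B = B(y,r)$, the other cubes $P$ meet $B$ only inside $A_{m} := \{u : 1 - \delta_{m} \leq |u - y|/r < 1\}$. If $B \in \calD$, they do not meet $B$, and we put $A_{m} := \emptyset$. In both cases, by the Cauchy--Schwarz inequality,
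\[ \left|\int_{B} g\Delta_{m}^{t} \, d\sigma\right| \lesssim \|h\|_{B} \cdot \delta_{m}^{1/4}\left(\delta_{m}^{1/2}\|\Delta_{m}^{t}\|_{B}^{2} + \delta_{m}^{-1/2}\|\Delta_{m}^{t}\|_{A_{m}}^{2}\right)^{1/2}. \]
Sum over $m \geq k$, using Cauchy--Schwarz once more and $\sum_{m \geq k} \delta_{m}^{1/2} \lesssim 1$.
\end{proof}

For general $\sigma$ there is no differentiation theorem along uncentred balls. The following substitute is enough for us.

\begin{lemma}\label{lemDiff}
For $\sigma$ almost every $x$ and every $\eta > 0$, the balls $B \ni x$ with $|\langle f \rangle_{B} - f(x)| > \eta$ form a set of finite $dB$-measure.
\end{lemma}

\begin{proof}
Let $x \in \spt \sigma$ be as in Lemma \ref{lemLambda}, and such that $\E_{m}^{t}f(x) \to f(x)$ for all $t$. Choose $\rho > 0$ so that $|\langle f \rangle_{Q(B)} - f(x)| \leq \eta/2$ whenever $x \in B$ and $r_{B} < \rho$. Lemma \ref{lemPairing} with $g = h = 1$ gives
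\[ |\langle f \rangle_{B} - \langle f \rangle_{Q(B)}|^{2} \lesssim \Lambda^{2}(B)/\sigma(B). \]
So the balls in question with $r_{B} < \rho$ satisfy $\Lambda^{2}(B)/\sigma(B) \gtrsim \eta^{2}$, and have finite measure by Lemma \ref{lemLambda}. The set of all balls $B \ni x$ with $\rho \leq r_{B} < 1$ has finite measure too.
\end{proof}

\subsection{Bounding the square functions}
Now take $\sigma := \mu + \nu$ and $f := d\mu/d\sigma$. Since $\nu(\{f = 1\}) = 0 = \mu(\{f = 0\})$, we have $0 < f(x) < 1$ for $\mu_{a}$ almost every $x$. Write $\psi^{B} := \psi \circ T_{B}$.

\begin{lemma}\label{lemBound}
Let $B$ be a ball or a cube in $\calD$ with $\mu(B)\nu(B) > 0$, and put $s := \mu(B)/\sigma(B)$. If $B = B(x,r)$, also put $\tilde{s} := \mu(\varphi^{B})/\sigma(\varphi^{B})$. Then
\[ \gamma(B) \lesssim \frac{\Lambda(B)}{s(1 - s)\sigma(B)^{1/2}} \quad \text{and} \quad \alpha_{s}(B(x,r)) \lesssim \frac{\Lambda(B(x,r))}{\tilde{s}(1 - \tilde{s})\sigma(B(x,r/2))^{1/2}}. \]
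\end{lemma}

\begin{proof}
Let $\psi$ be $1$-Lipschitz. Since $|\psi^{2}(u) - \psi^{2}(v)| \leq |u - v|(|\psi(u)| + |\psi(v)|)$, the functions
\[ g := (\psi^{B})^{2} - \langle (\psi^{B})^{2} \rangle_{B} \quad \text{and} \quad h := C(|\psi^{B}| + \langle |\psi^{B}| \rangle_{B}) \]
satisfy \eqref{pair}. As $\int_{B} g \, d\sigma = 0$, we have $\int_{B} g \, d\mu = -\int_{B} g \, d\nu = \int_{B} g \cdot (f - \langle f \rangle_{Q(B)}) \, d\sigma$. By Lemma \ref{lemPairing},
\[ |\mu_{B}(\psi^{2}) - \nu_{B}(\psi^{2})| = \frac{|\int_{B} g \, d\mu|}{s(1 - s)\sigma(B)} \lesssim \frac{\Lambda(B)\|\psi\|_{L^{2}(\sigma_{B})}}{s(1 - s)\sigma(B)^{1/2}}. \]
Divide by $\|\psi\|_{L^{2}(\mu_{B})} + \|\psi\|_{L^{2}(\nu_{B})}$, which we may assume to be non-zero. This sum is at least $\|\psi\|_{L^{2}(\sigma_{B})}$, because $\sigma_{B} = s\mu_{B} + (1 - s)\nu_{B}$. The first estimate follows.

Next, let $B = B(x,r)$, and let $\psi$ be a test function. Put $c := \sigma(\psi^{B})/\sigma(\varphi^{B}) \in [-1,1]$ and $g := \psi^{B} - c\varphi^{B}$. Then $\sigma(g) = 0$, $|g| \leq 2\varphi^{B}$, and
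\[ |g(u) - g(v)| \leq 2\min\{|u - v|/r, \ \varphi^{B}(u) + \varphi^{B}(v)\}. \]
So \eqref{pair} holds with $h := 2(\varphi^{B})^{1/2}$, and
\[ \left|\frac{\mu(\psi^{B})}{\mu(\varphi^{B})} - \frac{\nu(\psi^{B})}{\nu(\varphi^{B})}\right| = \frac{|\mu(g)|}{\tilde{s}(1 - \tilde{s})\sigma(\varphi^{B})} \lesssim \frac{\Lambda(B)}{\tilde{s}(1 - \tilde{s})\sigma(\varphi^{B})^{1/2}}. \]
Finally, $\sigma(\varphi^{B}) \geq \sigma(B(x,r/2))/2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmDyadic}(a), \ref{thmCentred}(a) and \ref{thmMain}(a)]
By \eqref{chain}, it suffices to treat $\gamma$ and $\alpha_{s}$. At $\mu_{a}$ almost every $x$, one has $s \to f(x) \in (0,1)$ along the dyadic cubes containing $x$, and along the balls centred at $x$. For the latter also $\tilde{s} \to f(x)$, since $\varphi^{B(x,r)} = \int_{0}^{1} \chi_{B(x,\tau r)} \, d\tau$. By Lemma \ref{lemDiff}, $s(1 - s) \geq f(x)(1 - f(x))/2$ for all balls $B \ni x$ outside a set of finite $dB$-measure.

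Thus, in all three settings, the factors $s(1 - s)$ and $\tilde{s}(1 - \tilde{s})$ in Lemma \ref{lemBound} are bounded from below, except for finitely many cubes, or a set of radii or balls of finite measure. The exceptions make a finite contribution, because $\gamma$ and $\alpha_{s}$ are bounded. The rest is finite by Lemma \ref{lemLambda}.
\end{proof}

\section{Counterexamples}\label{secExamples}

The first example shows the roles of doubling in Theorem \ref{thmCentred} and of the exponent $2$ in Theorem \ref{thmMain}.

\begin{ex}\label{exAtom}
For $\kappa > 1$, let $\omega$ be the finite measure with density $|x|^{-d}(\log (1/|x|))^{-\kappa}$ on $B(0,1/2)$. A ball $B \ni 0$ of small radius $r$ lies in $B(0,2r)$, and contains a sector of $B(0,r)$ with vertex $0$ and fixed aperture. So, with $L := \log(1/r)$,
\[ \omega(B) \sim_{\kappa} L^{1 - \kappa} \quad \text{and} \quad \int_{B} (|x|/r)^{p} \, d\omega \sim_{\kappa} L^{-\kappa}. \]

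First take $\mu = \delta_{0}$ and $\nu = \omega$. Then $\mu \perp \nu$, and both measures are pointwise doubling at every point of their supports. For small balls $B \ni 0$ one has $\gamma_{p}(B) \leq \alpha_{p}(B) \sim L^{-1/p}$. If $p < 2$, the centred and uncentred square functions of these numbers are therefore finite at $0$. By \eqref{chain} and \eqref{smoothRough}, so are the centred square functions of $\alpha$ and $\alpha_{s}$.

Next let $q < p$ and $\kappa = p/q$, and take $\mu = \delta_{0}$ and $\nu = \delta_{0} + \omega$. Now $\mu \ll \nu$. Testing with the distance to $T_{B}(0)$ gives $\alpha_{p}^{q}(B) \geq \gamma_{p}^{q}(B) \gtrsim 1/L$, which is not integrable against $dr/r$. With $q = 2$, this shows that Theorem \ref{thmMain}(a) fails for $\gamma_{p}$ when $p > 2$.
\end{ex}

The other two examples prove (i) $\Rightarrow$ (ii) in Theorem \ref{thmRange}. It suffices to work in $\R$, since one can then place the measures on a line in $\R^{d}$.

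\begin{ex}\label{exCantor}
There are probability measures $\mu \perp \nu$ on $\R$ with
\begin{equation}\label{dini} \iint_{0}^{1} \alpha_{1}(B(x,r)) \, \frac{dr}{r} \, d\mu(x) < \infty. \end{equation}
Since $\alpha_{p}^{q} \lesssim \alpha_{p}^{p} \lesssim \alpha_{1}$ for $q \geq p$, condition (i) fails in this range. Since $\gamma^{2} \leq \alpha_{2}^{2} \lesssim \alpha_{1}$, Theorem \ref{thmMain}(b) fails for centred balls. The idea is to let the measures differ only at the light end of a long chain of rapidly increasing masses. A ball centred on the chain which reaches the light end either is long, or contains far more mass than there is near its centre.

\emph{Construction.} For an integer $L \geq 2$, define probability vectors $\pp,\qq$ on $\{0,\ldots,L\}$ as follows. Let $\pp(0) = 0$, and let $\pp(i)$ be proportional to $L^{2i}$ for $i \geq 1$. With $\epsilon = \epsilon(L) := \pp(1)/2$, let $\qq(0) = \qq(1) = \epsilon$, and $\qq(i) = \pp(i)$ for $i \geq 2$. Let the sequence $(L_{n})_{n \geq 1}$ run through $2,4,8,\ldots$, with each value $L$ repeated $\lceil 1/\epsilon(L) \rceil$ times, and denote the associated objects by $\pp_{n},\qq_{n},\epsilon_{n}$. Then
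\begin{equation}\label{twoSums} \sum_{n} \epsilon_{n} = \infty \quad \text{and} \quad \sum_{n} \frac{\epsilon_{n}}{L_{n}} < \infty. \end{equation}
Put $L_{0} := 1$ and $\ell_{0} := 2$, and let $\ell_{n} > 0$ decrease so fast that
\[ e_{n} := \sum_{m > n} L_{m}\ell_{m} \leq \frac{2^{-n - 2}\ell_{n}}{L_{n}}, \qquad n \geq 0. \]
Let $\mu$ and $\nu$ be the images of $\bigotimes_{n} \pp_{n}$ and $\bigotimes_{n} \qq_{n}$ under the map $(i_{n}) \mapsto \sum_{n \geq 1} i_{n}\ell_{n}$. An \emph{$n$-piece} is the set of points with prescribed digits $i_{1},\ldots,i_{n}$. The $n$-pieces have diameter $e_{n}$ and mutual distance at least $3\ell_{n}/4$, so the map is injective. The points with no zero digit have full $\mu$-measure, and $\nu$-measure $\prod_{n} (1 - \epsilon_{n}) = 0$. Hence $\mu \perp \nu$.

\emph{Proof of \eqref{dini}.} Fix a point $x$ with no zero digit, and $n \geq 1$. Drop the index $n$ from $i_{n},L_{n},\epsilon_{n},\pp_{n},\qq_{n}$. Let $\ell_{n}/2 \leq r < \ell_{n - 1}/2$ and $\tau := r/\ell_{n}$. The ball $B(x,r)$ meets only one $(n - 1)$-piece. The radii with $|r - j\ell_{n}| \leq e_{n}$ for some $1 \leq j \leq L$ have $dr/r$-measure at most $2^{-n}$, and for them we use $\alpha_{1} \leq 2$. For the other radii, $B(x,r)$ contains the $n$-pieces of this $(n - 1)$-piece whose last digit is in
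\[ J := \{0 \leq j \leq L : |j - i| < \tau\}, \]
and misses the rest. Let $\pp^{J},\qq^{J}$ be the normalised restrictions of $\pp,\qq$ to $J$. Collapsing each $n$-piece to its left endpoint shows that
\[ \alpha_{1}(B(x,r)) \leq \frac{2e_{n}}{r} + \frac{W_{1}(\pp^{J},\qq^{J})}{\tau}. \]
The first term has $dr/r$-integral at most $2^{-n}$. For the second, there are three cases.
\begin{itemize}
\item If $\tau \leq \max\{1,i - 1\}$, then $J$ is a singleton or avoids $\{0,1\}$, so $\pp^{J} = \qq^{J}$.
\item If $i \geq 2$ and $i - 1 < \tau \leq i$, then $1 \in J$ and $0 \notin J$. So $\pp^{J} = (1 - \eta)\qq^{J} + \eta\delta_{1}$ with $\eta = \epsilon/\pp(J)$, and $W_{1}(\pp^{J},\qq^{J}) \leq 2\tau\epsilon/\pp(J)$.
\item If $\tau > i$, then $0,1 \in J$, and $W_{1}(\pp^{J},\qq^{J}) = \epsilon/\pp(J)$.
\end{itemize}
In the last two cases, $J$ contains $i^{+} := \min\{i + 1,L\}$. Consequently,
\[ \int_{\ell_{n}/2}^{\ell_{n - 1}/2} \alpha_{1}(B(x,r)) \, \frac{dr}{r} \lesssim 2^{-n} + \frac{\epsilon}{i\,\pp(i^{+})}. \]
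Under $\mu$, the digit $i$ has law $\pp$, and
\[ \sum_{i = 1}^{L} \frac{\pp(i)}{i\,\pp(i^{+})} \leq \frac{L - 1}{L^{2}} + \frac{1}{L} \leq \frac{2}{L}. \]
So the integral in \eqref{dini} is $\lesssim \sum_{n} (2^{-n} + \epsilon_{n}/L_{n})$, which is finite by \eqref{twoSums}.
\end{ex}

For $q > 2$, the classical Riesz products serve as counterexamples.

\begin{ex}
Let $\nu$ be Lebesgue measure, let $a_{k} := 1/(2\sqrt{k})$, and let $\mu$ be the Riesz product $\prod_{k \geq 1} (1 + a_{k}\cos(2\pi 4^{k}x))$. Since $\sum a_{k}^{2} = \infty$, Zygmund's theorem \cite[Chapter V, \S 7]{Zy} gives $\mu \perp \nu$. Let $I$ be an interval with $4^{-n - 1} < |I| \leq 4^{-n}$, where $n$ is large. Write $\mu = P_{n}\mu_{n}$, where $P_{n}$ is the product of the first $n$ factors.

The oscillation of $\log P_{n}$ on $I$ is $\lesssim \sum_{k \leq n} a_{k}4^{k - n} \lesssim a_{n}$. In the Fourier expansion of $\mu_{n}$, the terms whose highest factor has index $k > n$ have frequencies $\gtrsim 4^{k}$ in absolute value, and their coefficients add up to at most $a_{n}2^{k - n}$. Hence $|\mu_{n}(J) - |J|| \lesssim a_{n}4^{-n}$ for every interval $J$. It follows that, for some $c_{I} > 0$,
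\[ \mu(J) = c_{I}\big(|J| + O(a_{n}|I|)\big) \quad \text{for all intervals } J \subset I. \]
So the distribution functions of $\mu_{I}$ and $\nu_{I}$ differ by $O(a_{n})$. Since $\nu_{I}$ is uniform, the same is true of their inverses, and the monotone coupling gives
\[ \alpha_{p}(I) \lesssim a_{n} \sim (\log(1/|I|))^{-1/2}. \]
For $q > 2$, the integral in Theorem \ref{thmRange}(i) is therefore finite at every point. This completes the proof of Theorem \ref{thmRange}.
\end{ex}

\end{document}
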